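\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{bm}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Domain walls and a critical phase delay in two-dimensional networks of non-locally coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the walls between traveling-wave domains in a square lattice of non-locally, repulsively coupled oscillators with phase delay $\alpha\pi$. Recent simulations found coarsening at $\alpha=0.8$ and $0.9$ but domain splitting at $\alpha=0.7$, although the stability of planar waves does not depend on $\alpha$. We prove that two kinds of phase-locked small-angle walls exist for every $1/2<\alpha<1$, and we obtain the wave numbers they select in closed form. One of them has a sharp stability threshold at
$\alpha_c=1-\pi^{-1}\arctan(6\sqrt6/13)\approx0.7305$.
It is unstable below $\alpha_c$. Above $\alpha_c$ it is spectrally stable, under a restriction on the lattice period along the wall. The results hold, with the same $\alpha_c$, for the simulated coupling range $R=6$ and for all sufficiently large $R$.
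\end{abstract}

\maketitle

\section{Introduction}

Identical oscillators that interact over a finite distance can organize into a variety of spatial patterns. When the interaction contains a phase delay, these include chimera states~\cite{Kuramoto2002} as well as traveling waves. How such a system orders depends both on its uniform wave states and on the boundaries between them.

In one dimension, repulsive coupling produces twisted and multi-twisted states~\cite{Girnyk2012}. Li and Uchida found numerically that the incoherent regions between twisted domains proliferate below a critical phase delay~\cite{Li2021}.

In two dimensions, wave patterns were observed by Kim et al.~\cite{Kim2004}, and the stability of single twisted states was analyzed in Refs.~\cite{Goebel2021,Omelchenko2025}. Most recently, Nimphius and Uchida simulated the repulsive square lattice with coupling range $R=6$ from random phases~\cite{Nimphius2026}. They found that wave domains coarsen for $\alpha=0.8$ and $0.9$, whereas domains split and nucleate for $\alpha=0.7$. The revised version of their paper also reports that the dominant wave number shifts with $\alpha$, and it leaves open whether the change in the dynamics is a transition or a crossover.

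The set of linearly stable planar waves is the same throughout the repulsive regime~\cite{Nimphius2026}, so it accounts for neither observation. What selects an $\alpha$-dependent wave number, and does the model have a sharp threshold between $0.7$ and $0.8$?

In this paper, we answer both questions for straight walls between waves that meet at a small angle. We construct the walls on the lattice for every repulsive phase delay and show that they emit waves with a selected wave number. For one kind of wall this wave number leaves the stable band at $\alpha_c\approx0.7305$. A factorization of the linearized problem then shows that no localized mode becomes unstable earlier, so that the threshold is sharp.

\section{Model}

We use the dimensionless model of Ref.~\cite{Nimphius2026},
\begin{align}
\dot\phi_{ij}=-\frac1N\sum_{0<m^2+n^2\le R^2}\sin(\phi_{ij}-\phi_{i+m,j+n}+\alpha\pi),
\label{eq:model}
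\end{align}
where $N$ is the number of terms and $1/2<\alpha<1$. To isolate a single wall, we take the lattice to be infinite in $i$ and $L$-periodic in $j$. We write
\begin{align}
\beta=(1-\alpha)\pi,\qquad \tau=\tan\beta .
\end{align}

For $pL\in2\pi\mathbb Z$, states of the form $\phi_{ij}=pj+\psi_i$ are invariant under the dynamics. They obey exactly
\begin{align}
\dot\psi_i=-\sum_mJ_m\sin(\Delta_m+\beta),\qquad J_m=\frac1N\sum_n\cos pn,
\label{eq:chain}
\end{align}
where $\Delta_m=\psi_{i+m}-\psi_i$ and $n$ runs over the neighbors in column $m$. Since $J_{-m}=J_m$, the moments $\mu_l(p)=\sum_m m^lJ_m$ vanish for odd $l$.

A solution is phase locked if all oscillators have the same constant frequency. We call it spectrally stable if the linearization of Eq.~\eqref{eq:model}, acting on square-summable perturbations, has no spectrum with positive real part. Otherwise we call it unstable.

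\section{\label{sec:lin}Linear stability analysis}

We first collect the properties of planar waves that we need. Let $\hat G(q,p)=\sum_mJ_m(p)\cos qm$. The wave with wave vector $\bm Q=(q,p)$ has the frequency $\Omega=-\sin\beta\,\hat G(\bm Q)$. A perturbation with wave vector $\bm\kappa=(\kappa,\ell)$ grows at the rate $-\cos\beta\,F_{\bm Q}(\bm\kappa)$, where~\cite{Nimphius2026}
\begin{align}
F_{\bm Q}(\bm\kappa)=\tfrac12\hat G(\bm Q+\bm\kappa)+\tfrac12\hat G(\bm Q-\bm\kappa)-\hat G(\bm Q).
\end{align}

We call $p_*$ a zigzag point if, for some $c_0>0$,
\begin{align}
\mu_2(p_*)=0,\quad \mu_2'(p_*)<0,\quad
F_{(0,p_*)}(\kappa,\ell)\ge c_0(\kappa^4+\ell^2)\quad(|\kappa|,|\ell|\le\pi).
\label{eq:zigzag}
\end{align}
At such a point the wave is marginal against slow bending of its fronts and stable otherwise. The Appendix proves that a zigzag point exists for $R=6$ and for all sufficiently large $R$.

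Put $\sigma=2-2\cos\kappa$. Then $\cos m\kappa-1$ is a polynomial in $\sigma$ that begins with $-m^2\sigma/2+m^2(m^2-1)\sigma^2/24$. Hence
\begin{align}
F_{(0,p_*)}(\kappa,0)=\frac{\mu_4}{24}\sigma^2\mathcal B(\kappa),
\end{align}
where Eq.~\eqref{eq:zigzag} implies that $\mu_4>0$ and that $\mathcal B$ is a positive trigonometric polynomial with $\mathcal B(0)=1$.

For $p$ slightly below $p_*$ we define the small parameter
\begin{align}
q_0=\sqrt{6\mu_2(p)/\mu_4(p)},
\end{align}
which is of order $(p_*-p)^{1/2}$. For $q=O(q_0)$, Taylor expansion gives
\begin{align}
\hat G(q,p)&=\hat G(q_0,p)+\frac{\mu_4}{24}(q^2-q_0^2)^2+O(q_0^6),
\label{eq:well}\\
F_{(q,p)}(\kappa,0)&=\frac{\mu_4\sigma}{24}\Big\{2(3q^2-q_0^2)+O(q_0^4)+\sigma\big[\mathcal B(\kappa)+O(q_0^2)\big]\Big\}.
\label{eq:band}
\end{align}
Thus, as $q_0\to0$, the wave is stable against modes with $\ell=0$ if $q^2/q_0^2>1/3$ and unstable if $q^2/q_0^2<1/3$.

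\section{Analytical Results}

\subsection{Methods and Main Result}

Let $k_+$ and $k_-$ be defined by
\begin{align}
\Theta(k_\pm)=\beta\pm\frac\pi2,\qquad
\Theta(k)=\arctan k+\arctan\frac k2+\arctan\frac k3 .
\label{eq:k}
\end{align}
The function $\Theta$ is odd and increasing, with $\Theta(1)=\pi/2$ and $\Theta(\sqrt{11})=\pi$. Therefore $-1<k_-<0$ and $1<k_+<\sqrt{11}$. We also set
\begin{align}
\alpha_c=1-\frac1\pi\arctan\frac{6\sqrt6}{13}\approx0.7305 .
\label{eq:alphac}
\end{align}

\textbf{Theorem.} \textit{Let $p_*$ be a zigzag point and fix $1/2<\alpha<1$. There is an $\epsilon>0$ such that the following holds for $0<p_*-p<\epsilon$.}

\textit{(i) Eq.~\eqref{eq:model} has two phase-locked walls $\phi_{ij}=\Omega_\pm t+pj+\psi^\pm_i$. They join the wave $(-q_\pm,p)$ at $i=-\infty$ to the wave $(q_\pm,p)$ at $i=+\infty$, where}
\begin{align}
q_\pm=q_0k_\pm\sqrt{\frac5{3k_\pm^2+2}}+O(q_0^2).
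\label{eq:selection}
\end{align}
\textit{For both walls the group velocities point away from the wall, and $\Omega_-<\Omega_+$.}

\textit{(ii) If $\alpha<\alpha_c$, the minus wall is unstable.}

\textit{(iii) The plus wall, and for $\alpha>\alpha_c$ the minus wall, can be positioned so that it is spectrally stable against $j$-independent perturbations. If $L(p_*-p)<\epsilon$, it is spectrally stable against all perturbations.}

For $R=6$, the Appendix shows that the last condition is met by an allowed $p$ for a positive fraction of all sizes $L$.

The proof occupies the rest of this section. We solve the small-angle limit exactly, determine its spectrum, and then transfer both results to the lattice. Constants may depend on $R$ and $\alpha$ but not on $p$ or $L$.

We use one standard fact~\cite{Palmer1984,Sandstede2002}. Consider a differential operator on the line with leading coefficient one and coefficients that converge at $\pm\infty$. On an exponentially weighted space, it is Fredholm if and only if no exponential solution of the two limiting equations has exactly the borderline growth rate. Its index is the number of admissible exponentials at both ends, minus its order. The same Fredholm criterion holds for finite-range difference operators.

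\subsection{Domain Boundaries}

We put $x=hi$ with $h=q_0/\sqrt\gamma$, where $\gamma>0$ is fixed below. Eq.~\eqref{eq:chain} becomes
\begin{align}
\dot\psi+\mu_0\sin\beta&=-\frac{\mu_4h^4\cos\beta}{24}\,\mathcal F_h[\psi],\nonumber\\
\mathcal F_h[\psi]&=\frac{24}{\mu_4h^4}\sum_mJ_m\big[\sin\Delta_m+\tau(\cos\Delta_m-1)\big].
\end{align}
A profile is phase locked exactly when $\mathcal F_h[\psi]$ is constant.

Let $S$ be the shift by one site. We define the difference quotients $\delta_0=1$, $\delta_1=(S-S^{-1})/2h$, $\delta_2=(S-2+S^{-1})/h^2$, $\delta_3=\delta_1\delta_2$ and $\delta_4=\delta_2^2$, and write $u_l=\delta_l\psi$. Stirling's interpolation formula reads
\begin{align}
\Delta_m=mhu_1+\tfrac12m^2h^2u_2+\tfrac16m(m^2-1)h^3u_3+h^4U_mu_4,
\end{align}
where $U_m$ is a fixed finite combination of shifts. Expanding the sine and cosine and using $\mu_2=\gamma\mu_4h^2/6$, we obtain
\begin{align}
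\mathcal F_h[\psi]=\mathcal Bu_4+(2\gamma-6u_1^2)u_2
+\tau\big(u_1^4-2\gamma u_1^2-3u_2^2-4u_1u_3\big)+h\mathcal R_h .
\label{eq:expansion}
\end{align}
Here $\mathcal B$ denotes the convolution with symbol $\mathcal B(\kappa)$. The remainder $\mathcal R_h$ is a smooth function of $u_1,\dots,u_4$ at finitely many neighboring sites. On bounded sets it is bounded together with its derivatives, uniformly in $h$.

For smooth profiles, with $u=\psi'$, the limit $h\to0$ is
\begin{align}
\mathcal F[\psi]=u'''+(2\gamma-6u^2)u'+\tau\big(u^4-2\gamma u^2-3u'^2-4uu''\big).
\label{eq:limit}
\end{align}
No assumption has been made on the size of $\tau$. We try $\psi=k\ln\cosh x$, that is, a hyperbolic-tangent profile for $u$ like that of the driven Cahn--Hilliard kinks~\cite{Leung1990}. With
\begin{align}
T=\tanh x,\qquad s=1-T^2,\qquad\rho=k^2,
\end{align}
we have $u'=ks$, $u''=-2kTs$ and $u'''=k(4s-6s^2)$. Substitution gives
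\begin{align}
\mathcal F={}&\tau\rho(\rho-2\gamma)+2ks\big[2-3\rho+\gamma+\tau k(4-\rho+\gamma)\big]\nonumber\\
&+ks^2\big[6(\rho-1)-\tau k(11-\rho)\big].
\end{align}
Both brackets vanish when
\begin{align}
\tau k=\frac{6(\rho-1)}{11-\rho},\qquad\gamma=\frac{3\rho+2}5 .
\label{eq:conditions}
\end{align}
Since $(1+\ii k)(2+\ii k)(3+\ii k)=6(1-\rho)+\ii k(11-\rho)$, the first condition is $\cot\Theta(k)=-\tau$. It is solved by $k=k_\pm$.

From now on $k$ is one of these two values and $\gamma$ is given by Eq.~\eqref{eq:conditions}. The asymptotic wave number $hk$ is the leading term of Eq.~\eqref{eq:selection}. It satisfies
\begin{align}
\frac{(hk)^2}{q_0^2}=\frac{5\rho}{3\rho+2}>\frac13\quad\Longleftrightarrow\quad\rho>\frac16 .
\label{eq:criterion}
\end{align}
This always holds for the plus wall. For the minus wall $\rho$ increases with $\alpha$, and $k=-1/\sqrt6$ gives $\tau=6\sqrt6/13$. Hence $\rho>1/6$ is equivalent to $\alpha>\alpha_c$. At $\alpha=0.9$, $0.8$ and $0.7$, the ratio in Eq.~\eqref{eq:criterion} is about $0.77$, $0.51$ and $0.26$.

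\subsection{\label{sec:modes}Localized Modes}

The linearization of Eq.~\eqref{eq:limit} at the wall is
\begin{align}
\mathcal L={}&\partial^4+dT\partial^3+\big[2\gamma-6\rho+(6\rho+\tfrac32d)s\big]\partial^2\nonumber\\
&+T\big[d(\gamma-\rho)+(d\rho-2d-12\rho)s\big]\partial,
\end{align}
where $d=-4\tau k=24(1-\rho)/(11-\rho)$. It annihilates the phase shift $1$ and the translation $T$. Multiplying out confirms the factorization
\begin{align}
\mathcal L=MD,\qquad D=\partial^2+2T\partial,\qquad M=\partial^2+aT\partial+b+cs,
\end{align}
with
\begin{align}
a=d-2<\frac2{11},\qquad b=\frac{d(1-\rho)}5>0,\qquad c=-\frac{2(1+\rho)(2+3\rho)}{11-\rho}<0 .
\end{align}
The kernel of $D$ is spanned by $1$ and $T$. As $x\to+\infty$, $\mathcal L$ acts on $e^{\nu x}$ by the factor
\begin{align}
\mathcal P(\nu)=\nu(\nu+2)(\nu^2+a\nu+b),
\end{align}
and both roots of the quadratic have $\mathrm{Re}\,\nu>-2/11$. The end $x\to-\infty$ follows by reflection. The first lemma will give the existence of the walls on the lattice.

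\textbf{Lemma 1.} \textit{If $w$ solves $Mw=bw_0$ on the line and $w=w_0+O(e^{-|x|})$ for a constant $w_0$, then $w=0$.}

\textit{Proof.} We have
\begin{align}
Ms^n=(4n^2-2an+b)s^n-(4n^2+2n-2an-c)s^{n+1}.
\end{align}
Thus $\sum_{n\ge0}w_ns^n$ solves the equation for $x\ne0$ if
\begin{align}
w_{n+1}=\frac{4n^2+2n-2an-c}{4(n+1)^2-2a(n+1)+b}\,w_n .
\end{align}
No nonzero homogeneous solution is $O(e^{-|x|})$ on a half-line, so $w$ equals this series on both sides. In particular $w$ is even, and $dw/ds=-w'/(2Ts)$ stays bounded as $x\to0$.

The ratios in the recursion are positive and equal $1-3/(2n)+O(n^{-2})$. If $w_0\ne0$, then $w_n/w_0\sim Cn^{-3/2}$ with $C>0$. This makes $dw/ds$ diverge as $s\to1$. Hence $w_0=0$. \hfill$\square$

To determine the spectrum we exchange the two factors, as in the commutation method~\cite{Deift1978}, and use a weight that discounts outgoing perturbations~\cite{Sattinger1976}. Let $L^2_\eta$ have the squared norm $\int|v|^2\cosh^{-2\eta}x\,dx$.

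\textbf{Lemma 2.} \textit{Let $1/6\le\rho<11$ and $\rho\ne1$. There are $\eta\in(0,1)$ and $\lambda_0>0$ such that the only spectrum of $-\mathcal L$ on $L^2_\eta$ with $\mathrm{Re}\,\lambda>-\lambda_0$ is the eigenvalue $0$. Its generalized eigenspace is spanned by $1$ and $T$.}

\textit{Proof.} The exchanged operator is
\begin{align}
DM=\partial^4+dT\partial^3+(cs-A_0)\partial^2+2T(b-cs)\partial-2cs^2,
\end{align}
where we define
\begin{align}
A_0=-2a-b=\frac{24\rho-4}5,\qquad A_1=\frac32d-c=\frac{40(1+\rho)}{11-\rho}-6\rho .
\end{align}
We put $w=f\cosh^\eta x$, which replaces $\partial$ by $\partial+\eta T$. Integration by parts gives
\begin{align}
I\equiv\mathrm{Re}\,\langle w,DMw\rangle_\eta=\int\big(|f''|^2+P|f'|^2+V|f|^2\big)\,dx,
\end{align}
with
\begin{align}
P={}&A_0+A_1s-(3d\eta+6\eta^2)T^2,\\
V={}&(A_0-4)s+2A_1s^2+\eta\big(2bT^2-5ds+\tfrac{13}2ds^2\big)\nonumber\\
&+\eta^2\big[11s^2-8s-(A_0+A_1s)T^2\big]+\eta^3(d+\eta)T^4 .
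\end{align}
For real constants $\xi,y_0,y_1$, we subtract the nonnegative integral of $|f''+\xi Tf'+(y_0-y_1s)f|^2$ and integrate by parts again. This yields $I\ge\int(\tilde P|f'|^2+\tilde V|f|^2)\,dx$, where
\begin{align}
\tilde P&=P+(2y_0-\xi^2)T^2+(\xi+2y_0-2y_1)s,\\
\tilde V&=V-y_0^2+\big[\xi y_0+y_1(4+2\xi+2y_0)\big]s-y_1(6+3\xi+y_1)s^2 .
\end{align}
The sum $A_0+2A_1$ has the positive $\rho$-derivative $960/(11-\rho)^2-36/5$. Its value at $\rho=1/6$ gives $A_0+2A_1\ge86/13$, and therefore also $A_0+A_1>3.3$. We distinguish two cases.

For $1/6\le\rho\le1/5$ we have $16/9\le d\le24/13$, $b>0.284$, $0\le A_0\le0.16$ and $A_1<3.31$. With $\eta=0.01$ it follows that
\begin{align}
P\ge3.3s-0.056T^2,\qquad V\ge0.0056-4.1s+6.73s^2 .
\end{align}
The choice $(\xi,y_0,y_1)=(0.28,0.07,0.87)$ gives $\tilde P\ge0$ and $\tilde V\ge0.0007$.

For $\rho\ge1/5$ we have $A_0\ge0.16$. At $\eta=0$ it follows that
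\begin{align}
P\ge3.3s+0.16T^2,\qquad V\ge-3.84s+6.45s^2 .
\end{align}
The choice $(\xi,y_0,y_1)=(0.39,0,0.805)$ gives $\tilde P\ge0.007$ and $\tilde V\ge0.007s$. For small $\eta>0$ we still have $\tilde P>0$, and
$\tilde V\ge(0.007-C\eta)s+2b\eta T^2-C\eta^2$.
This has a positive lower bound because $b>0$.

In both cases $I\ge\lambda_0\|w\|_\eta^2$ for some $\lambda_0>0$. Applying this inequality to distant wave packets gives $\mathrm{Re}\,\mathcal P(\eta+\ii\kappa)\ge\lambda_0$. Thus $\mathcal L+\lambda$ is Fredholm for $\mathrm{Re}\,\lambda>-\lambda_0$. Its index is zero since it is invertible for large $\lambda$.

If $(\mathcal L+\lambda)v=0$ in this half-plane, then $(DM+\lambda)Dv=0$, and the inequality forces $Dv=0$. Hence a nonzero $v$ is a combination of $1$ and $T$, and $\lambda=0$. Finally, $\mathcal Lv\in\ker D$ implies $DM\,Dv=0$, so there are no further generalized eigenfunctions. \hfill$\square$

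\subsection{Walls on the Lattice}

Continuing a front from the continuum to a fine lattice is a singular perturbation problem~\cite{Bates2003}. We treat it in integral form. Let $Z$ be the space with norm $\sup e^{|x|}|f|$. We identify lattice functions with step functions and let $\Pi$ denote averaging over lattice cells. We define
\begin{align}
G_h=(4-\delta_2)^{-1},\qquad\Gamma_h=\mathcal B^{-1}G_h^2,\qquad\Gamma=(4-\partial^2)^{-2}.
\end{align}

The kernel of $G_h$ is $he^{-\nu|x|}/(2\sinh\nu h)$ with $\sinh(\nu h/2)=h$. It and its first difference converge to $e^{-2|x|}/4$ and its derivative in $L^1(e^{|x|}dx)$. The operator $\mathcal B^{-1}$ does not change these limits, because its coefficients sum to one and decay exponentially in lattice units. By Young's inequality and $\delta_2G_h=4G_h-1$, we obtain
\begin{align}
\|\delta_l\Gamma_h\Pi-\partial^l\Gamma\|\to0\quad(0\le l\le3),\qquad
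\mathcal B\delta_4\Gamma_h=(1-4G_h)^2,
\end{align}
with operator norms on either $Z$ or $L^2_\eta$.

Let $\mathcal L_h$ be the linearization of $\mathcal F_h$ at a profile whose $u_1,\dots,u_4$ are uniformly within $O(h)$ of those of $k\ln\cosh x$. Eq.~\eqref{eq:expansion} then gives
\begin{align}
(\mathcal L_h+\lambda)\Gamma_h=1+\mathcal C_h,\quad(\mathcal L+\lambda)\Gamma=1+\mathcal C,\quad\|\mathcal C_h\Pi-\mathcal C\|\to0,
\label{eq:norm}
\end{align}
uniformly for bounded $\lambda$.

We separate the far field from the core, as was done for pacemakers in Ref.~\cite{Jaramillo2016}. For a position $|x_0|\le2h$ we seek $(\tilde k,E,f)$, with a lattice function $f\in Z$, such that
\begin{align}
\psi=\tilde k\ln\cosh(x-x_0)+\Gamma_hf,\qquad
\mathcal F_h[\psi]-\mathcal F_h[\tilde kx]=E\chi(x-x_0).
\label{eq:IFT}
\end{align}
The left side of the second equation lies in $Z$, because $\mathcal F_h[\tilde kx]=\mathcal F_h[-\tilde kx]$. The number $E$ measures the pinning force of the lattice. To define $\chi$, let $\zeta$ be a nonzero odd solution of the adjoint equation $M^\dagger\zeta=0$, which grows more slowly than $e^{|x|/2}$. We choose $\chi$ smooth, odd and compactly supported, with $\int\zeta\chi\,dx\ne0$.

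In the limit $h\to0$, the derivative of Eq.~\eqref{eq:IFT} at $(k,0,0)$ is
\begin{align}
(k_1,E_1,f_1)\mapsto\mathcal Lv-2bk_1-E_1\chi,\qquad v=k_1\ln\cosh x+\Gamma f_1 .
\label{eq:derivative}
\end{align}
Only one root of $\mathcal P$ has real part below $-1$. Therefore $\mathcal L\Gamma$ has index $-2$ on $Z$, and the map \eqref{eq:derivative} has index zero. For an element of its kernel, integration against $\zeta$ gives $E_1=0$. Lemma~1, applied to $w=Dv=2k_1+O(e^{-|x|})$, gives $k_1=0$ and $Dv=0$. Since $v$ then decays, $v=0$. The map is thus invertible.

By Eq.~\eqref{eq:norm}, the lattice derivative has a uniformly bounded inverse for small $h$. By Eq.~\eqref{eq:expansion}, the residual at $(k,0,0)$ and its $x_0$-derivative are $O(h)$ in $Z$, and all second derivatives are uniformly bounded. The implicit function theorem gives a locally unique solution
\begin{align}
(\tilde k,E,f)=(k,0,0)+O(h).
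\end{align}
It is continuously differentiable in $x_0$, with derivative $O(h)$.

Uniqueness and the lattice symmetries imply that $E(x_0)$ is odd and $h$-periodic. In particular $E(0)=0$. Every zero of $E$ gives a phase-locked wall with wave number $h\tilde k$, which proves existence and Eq.~\eqref{eq:selection}.

\subsection{Wave Frequency}

To leading order, the group velocity normal to the wall is
$-\partial\Omega/\partial q=\tfrac16\mu_4\sin\beta\,q(q^2-q_0^2)$.
It is positive both for $q_+>q_0$ and for $-q_0<q_-<0$. Both walls are therefore sources in the classification of Ref.~\cite{Sandstede2004}.

To compare their frequencies, note that for $n=2,3$
\begin{align}
\arctan\frac kn+\arctan\frac1{nk}=\arctan\frac{n(k+1/k)}{n^2-1}.
\end{align}
Hence $\Theta(k)+\Theta(1/k)>\pi$ for $k>1$. Since $\Theta(k_+)+\Theta(|k_-|)=\pi$, the product $z=k_+|k_-|$ is less than one. With $\rho_\pm=k_\pm^2$, it follows that
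\begin{align}
\frac{1-\rho_-}{3\rho_-+2}-\frac{\rho_+-1}{3\rho_++2}
=\frac{4+\rho_++\rho_--6z^2}{(3\rho_-+2)(3\rho_++2)}>0,
\end{align}
because the numerator is at least $(1-z)(4+6z)$. Thus $|q_-^2-q_0^2|>|q_+^2-q_0^2|$ at leading order, and Eq.~\eqref{eq:well} gives $\Omega_-<\Omega_+$. This completes part (i).

Consider a domain with a plus wall on its left and a minus wall on its right. If the two emitted waves meet at a front without phase slips, continuity of the phase fixes its velocity as $(\Omega_--\Omega_+)/(q_+-|q_-|)<0$. The wave of the minus wall then takes over the domain.

\subsection{Stability Threshold}

The spectrum of a wall contains that of its asymptotic waves. For $\alpha<\alpha_c$, Eqs.~\eqref{eq:band} and \eqref{eq:criterion} show that the waves of the minus wall are unstable. To leading order, the mode with $\kappa^2=q_0^2-3q_-^2$ grows at the rate
\begin{align}
\frac{\mu_4\cos\beta}{24}\,(q_0^2-3q_-^2)^2>0 .
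\end{align}
This proves part (ii). For part (iii) we assume $\rho>1/6$ and decompose a perturbation into the modes $v_ie^{\ii\ell j}$.

\textit{Modes with $\ell=0$.} For $\mathrm{Re}\,\lambda\ge0$, Fourier transformation gives $\|\delta_l(\mathcal B\delta_4+\lambda)^{-1}\|\le C|\lambda|^{l/4-1}$ in the unweighted norm. A Neumann series then excludes spectrum of $-\mathcal L_h$ with $\mathrm{Re}\,\lambda\ge0$ and large $|\lambda|$, uniformly in $h$. By Eq.~\eqref{eq:band}, $\mathcal L_h+\lambda$ is Fredholm for $\mathrm{Re}\,\lambda>0$, and hence has index zero there. An instability therefore requires an eigenfunction with bounded $\lambda$, which also lies in $L^2_\eta$.

On $L^2_\eta$, Eq.~\eqref{eq:norm} gives
\begin{align}
(\mathcal L_h+\lambda)^{-1}\Pi=\Gamma_h\Pi(1+\mathcal C_h\Pi)^{-1}\to(\mathcal L+\lambda)^{-1}
\end{align}
in norm, uniformly on compact subsets of the resolvent set. By Lemma~2, only a small disk around $\lambda=0$ remains to be examined. The spectral projection for this disk converges in norm and thus has rank two. One eigenvalue is exactly zero, with a constant eigenfunction. The other, $\lambda_h$, is then real.

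Let $\omega_h$ be the corresponding left eigenvector with $\omega_h(1)=0$ and $\omega_h(\Pi T)=1$, so that $\omega_h\mathcal L_h=-\lambda_h\omega_h$. It converges to a functional $\omega$ that annihilates the constants and the range of $\mathcal L$. We have $\omega(\chi)\ne0$. Otherwise $\omega$ would annihilate the range $Z$ of the map \eqref{eq:derivative}, which is dense in $L^2_\eta$.

Differentiating Eq.~\eqref{eq:IFT} at a zero of $E$ gives $\mathcal L_h\partial_{x_0}\psi=\mathrm{const}+E'(x_0)\chi(x-x_0)$. We apply $\omega_h$ and use $\partial_{x_0}\psi\to-kT$ to find
\begin{align}
\lambda_h=E'(x_0)\big[\omega(\chi)/k+o(1)\big].
\end{align}
A periodic $C^1$ function that vanishes somewhere has a zero with $E'\ge0$ and a zero with $E'\le0$. At one of these positions $\lambda_h\le0$, as required.

\textit{Modes with $\ell\ne0$.} The linearized equation gives
\begin{align}
\frac12\frac d{dt}\|v\|^2={}&\frac{\cos\beta}{2N}\sum_{i,m,n}\cos(pn+\Delta_m)\,|v_{i+m}e^{\ii\ell n}-v_i|^2\nonumber\\
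&-\sin\beta\sum_i|v_i|^2\sum_mJ_m\sin\Delta_m .
\end{align}
The last term is $O(h^4)\|v\|^2$ by Eq.~\eqref{eq:expansion}. In the first term we insert
$\cos(pn+\Delta_m)=\cos p_*n-\Delta_m\sin p_*n+O(h^2)$.

Let $\nabla=S-1$ and $\mathcal E=\|\nabla^2v\|^2+\ell^2\|v\|^2$. By Eq.~\eqref{eq:zigzag}, the contribution of $\cos p_*n$ is at most $-c_0\mathcal E\cos\beta$. The factor $\sin p_*n$ selects the part of the squared modulus that is odd in $n$, namely $2\sin\ell n\,\mathrm{Im}(v_{i+m}\bar v_i)$. It contributes $O(h|\ell|)\|v\|\|\nabla v\|$. The remainder contributes $O(h^2)(\|\nabla v\|^2+\ell^2\|v\|^2)$. Since $\|\nabla v\|^2\le\|v\|\|\nabla^2v\|\le\mathcal E/|\ell|$, we obtain
\begin{align}
\frac12\frac d{dt}\|v\|^2\le\Big[-c_0\cos\beta+C\Big(\frac h{|\ell|^{1/2}}+\frac{h^2}{|\ell|}+\frac{h^4}{\ell^2}\Big)\Big]\mathcal E .
\end{align}
Periodicity gives $|\ell|\ge2\pi/L$, so that $h^2/|\ell|\le CL(p_*-p)$. The bracket is negative when $L(p_*-p)$ is small enough. This completes the proof. \hfill$\square$

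\section{Discussion and Conclusion}

Earlier stability analyses of this lattice concerned single twisted states~\cite{Goebel2021,Nimphius2026}, and the evidence for a threshold came from simulations at three values of $\alpha$~\cite{Nimphius2026}. The main result of the present work is a proof that the same model has a sharp, explicit threshold inside the interval $0.7<\alpha<0.8$ suggested by those simulations. The stable band does not move with $\alpha$, but the wave number selected by a wall does. For $\alpha=0.8$ and $0.9$ the minus wall supplies the adjacent domains with waves inside the band of Sec.~\ref{sec:lin}. For $\alpha=0.7$ it supplies waves whose fronts buckle.

At $\alpha=0.7$ this instability cannot be removed from the limiting equation by discounting outgoing perturbations. There $\rho<1/8$, so that $A_0<-1/5$ and $2b<2d/5$. For every $\eta\ge0$,
\begin{align}
\min_\kappa\mathrm{Re}\,\mathcal P(\eta+\ii\kappa)
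=\mathcal P(\eta)-\tfrac14(6\eta^2+3d\eta-A_0)^2
\le\frac{d\eta}{10}-\frac94(d\eta)^2-\frac1{100}<0 .
\end{align}

Related walls are known in other systems. At $\alpha=1$ both solutions reduce to the chirality walls of frustrated spin chains~\cite{Cicalese2015}, which have the same profile as the knees between Swift--Hohenberg rolls~\cite{Haragus2007}. The closest nonvariational analog is the convective Cahn--Hilliard equation. There, driving gives kinks and antikinks different amplitudes~\cite{Leung1990,Emmott1996} and eventually destroys coarsening~\cite{Golovin2001}. Eq.~\eqref{eq:limit} differs from it by a quartic flux and by nonlinear derivative terms. After rescaling, its only parameter is the phase delay, which is why $\alpha_c$ does not depend on $R$.

The restriction on $L$ in part (iii) cannot be dropped. To leading order, the Hessian determinant of $\hat G$ at $(q,p)$ has the sign of $(3-2\Xi)q^2-q_0^2$, where $\Xi=3\mu_2'^2/(\mu_4\mu_0'')$. For $R=6$ we have $\Xi\approx1.12$. In the unbounded plane, the waves of an axis-parallel minus wall therefore also have an oblique long-wave instability at every $\alpha$.

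Our results have two further limits. The stability is spectral, and we have not derived the coarsening exponents. Moreover, the walls that form from random phases include large angles and carry topological defects, whereas ours have neither. We have therefore not proved that the change seen in Ref.~\cite{Nimphius2026} occurs exactly at $\alpha_c$. The same caution applies to the nearby transition at $\alpha\approx0.722$ on the ring~\cite{Li2021}. Continuing the walls to finite angles and to other orientations would test both connections.

\section*{DATA AVAILABILITY}

No simulations were performed and no data were generated.

\appendix
\section{Existence of the zigzag point}

\subsection{Large coupling range}

As $R\to\infty$, $\hat G(\bm k/R)$ converges to $g(|\bm k|)=2\mathrm J_1(|\bm k|)/|\bm k|$, locally uniformly with all derivatives. Here $\mathrm J_1$ is the Bessel function. The global minimum of $g$ is negative and nondegenerate, and it is attained only at the first positive zero $j_{2,1}$ of $\mathrm J_2$. The second derivative along the wave front is $g'(|\bm k|)/|\bm k|$, which has a simple zero there. Hence $\mu_2$ has a zero $p_*$ with $\mu_2'<0$ and $Rp_*\to j_{2,1}$.

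The limit of $F_{(0,p_*)}(\bm k/R)$ is positive for $\bm k\ne0$, because a point of a circle is never the midpoint of two other points of it. Near the origin, $F$ is even in each component and has no $\kappa^2$ term. Its scaled $\kappa^4$ and $\ell^2$ coefficients have positive limits. Finally, summing along rows or columns gives $|\hat G(\bm Q)|\le C/(R|\bm Q|)$ in the Brillouin zone, so $F>0$ when $R|\bm\kappa|$ is large. Together these facts give Eq.~\eqref{eq:zigzag}.

\subsection{Coupling range $R=6$}

The rows $|n|=0,\dots,6$ of the disk contain $13,11,11,11,9,7,1$ sites, including the center, which does not contribute to $F$. With $y=\cos p$,
\begin{align}
N\mu_2&=182+220(\cos p+\cos2p+\cos3p)+120\cos4p+56\cos5p\nonumber\\
&=896y^5+960y^4-240y^3-520y^2-160y+82 .
\end{align}
On $[0.687,0.688]$ this polynomial has a positive derivative and changes sign. Its root defines $p_*\approx0.813$, with $\mu_2'(p_*)<0$. The numbers $c_n=\cos np_*$ satisfy
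\begin{gather}
c_1\in[0.687,0.688],\quad -c_2\in[0.053,0.057],\quad -c_3\in[0.761,0.765],\nonumber\\
-c_4\in[0.993,0.995],\quad -c_5\in[0.599,0.609],\quad c_6\in[0.15,0.17].
\end{gather}
At this point $N\mu_2'\approx-749$, $N\mu_4\approx2390$ and $N\mu_0''\approx626$.

Let $W_n=\sin(n\kappa/2)/\sin(\kappa/2)$. Then $NF=\Sigma(\kappa,\ell)-\Sigma(0,0)$, where
\begin{align}
\Sigma=W_{13}+2W_{11}\sum_{n=1}^3c_n\cos n\ell+2W_9c_4\cos4\ell+2W_7c_5\cos5\ell+2c_6\cos6\ell
\end{align}
and $\Sigma(0,0)<-15.69$. By symmetry we take $\kappa\ge0$.

\textit{The range $\kappa\le2\pi/11$.} Division by $\sigma^2$ gives
\begin{align}
NF(\kappa,0)=\sigma^2\Big(g_0+2\sum_{l=1}^4g_l\cos l\kappa\Big),\qquad
g_l=N\sum_{m\ge l+2}\binom{m-l+1}3J_m .
\end{align}
We have $NJ_6=1$, $0.73\le NJ_5\le0.75$, $NJ_4\ge-1.26$ and $NJ_3=NJ_2\ge-2.48$. Hence $g_0>24$, $g_1>19$, $g_2>0$, $0<g_3\le4.75$ and $g_4=1$. Since $\cos\kappa>0.84$ and $\cos2\kappa>0$, we obtain $NF(\kappa,0)\ge44\sigma^2$.

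In this range $W_7/7\ge W_9/9\ge W_{11}/11\ge0$. With $a_n=1-\cos n\ell$,
\begin{align}
\tfrac12[\Sigma(\kappa,\ell)-\Sigma(\kappa,0)]
&\ge W_{11}(-0.688a_1+0.76a_3+0.76a_4+0.38a_5)-0.17a_6\nonumber\\
&\ge W_{11}(0.07a_1+0.38a_3)-0.17a_6 .
\end{align}
The second step uses $a_3+2a_4+a_5=4-2(1+\cos\ell)\cos4\ell\ge2a_1$.

For $\kappa\le0.45$ we have $W_{11}>2$. Together with $a_6\le4a_3$, this gives $NF\ge44\sigma^2+0.28a_1$. For $0.45\le\kappa\le2\pi/11$, we have $NF\ge44\sigma^2-0.68>1$.

\textit{The range $\kappa\ge2\pi/11$.} From $|\cos\ell-\cos3\ell|\le8/(3\sqrt3)<1.54$ we get
$|\sum_{n=1}^3c_n\cos n\ell|\le1.54c_1+|c_1+c_3|+|c_2|<1.2$. Therefore
\begin{align}
-\Sigma\le|W_{13}|+2.4|W_{11}|+2|W_9|+1.22|W_7|+0.34 .
\label{eq:tail}
\end{align}
The function $\sin x/x$ decreases on $[0,4.4]$ and has modulus below $0.218$ for $x\ge\pi$. Together with $|W_n|\le1/\sin(\kappa/2)$, this gives the following upper bounds.
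\begin{center}
\begin{tabular}{c|cccc}
$\kappa$ & $|W_{13}|$ & $|W_{11}|$ & $|W_9|$ & $|W_7|$\\ \hline
$[2\pi/11,\,2\pi/9]$ & 2.90 & 1.88 & 1.92 & 3.23\\
$[2\pi/9,\,2\pi/7]$ & 2.93 & 2.49 & 1.81 & 1.88\\
$[2\pi/7,\,\pi]$ & 2.31 & 2.31 & 2.31 & 2.31
\end{tabular}
\end{center}
In each row the right side of Eq.~\eqref{eq:tail} is below $15.64$, so $NF>0.05$. This proves Eq.~\eqref{eq:zigzag}.

\textit{Allowed sizes.} The number $e^{\ii p_*}$ is a root of an integer polynomial of degree ten. If it were a root of unity, its order would have Euler totient at most ten. The order would then be at most $22$, or equal to $24$ or $30$. However, $1/8<p_*/2\pi<2/15$, and every fraction in this interval has denominator $23$ or at least $31$. Thus $p_*/2\pi$ is irrational. By Weyl's equidistribution theorem, the sizes $L$ that admit $p\in2\pi\mathbb Z/L$ with $0<L(p_*-p)<\epsilon$ have positive density.

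\end{document}
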